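\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\U}{\mathcal U}
\newcommand{\Gr}{\mathcal G}

\title{Robust Graph Ideals via Pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boocher et al.\ showed that a robust toric graph ideal is minimally generated by its Graver basis, and they characterized robustness by four conditions on circuits. We give short proofs of both results that use only basic facts about Gr\"obner bases. The fourth condition requires a small correction, as we show with a graph on eight vertices.
\end{abstract}
\maketitle

\section{Introduction}
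Let $A$ be a matrix of nonnegative integers with nonzero columns ${\bf a}_1,\ldots,{\bf a}_r$, and let $k$ be a field. The \emph{toric ideal} $I_A\subset k[x_1,\ldots,x_r]$ is the kernel of the map $x_i\mapsto{\bf s}^{{\bf a}_i}$. A nonzero difference of monomials $m-n\in I_A$ is \emph{primitive} if no other such binomial $m'-n'\in I_A$ has $m'\mid m$ and $n'\mid n$. The primitive binomials form the \emph{Graver basis} $\Gr_A$, and the reduced Gr\"obner bases together form the \emph{universal Gr\"obner basis} $\U_A$. Binomials are always taken up to sign. Following \cite{BR15}, one calls $I_A$ \emph{robust} when $\U_A$ generates it minimally.

When $A$ is the incidence matrix of a finite simple graph $G$, we write $I_G$, $\Gr_G$ and $\U_G$. Boocher, Brown, Duff, Lyman, Murayama, Nesky and Schaefer obtained two main results in this setting \cite[Thms.~3.2 and 4.8]{BBD15}. Our purpose is to prove them more simply. The first is the following.

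\begin{thm}\label{graver}
The ideal $I_G$ is robust if and only if $\Gr_G$ is a minimal generating set.
\end{thm}

The second detects robustness on the circuits of $G$. Its terminology is recalled in Section~2.

\begin{thm}\label{circuits}
Robustness of $I_G$ is equivalent to the following four conditions on $G$.
\begin{description}
\item[R1] Circuits have no even chords.
\item[R2] Circuits have no bridges.
\item[R3] Circuits have no effective crossings.
\item[R4$'$] If two circuits meet in exactly one edge and its two ends, and this edge lies on a cycle of each, then the two circuits have a common cut vertex.
\end{description}
\end{thm}

Condition R4 of \cite{BBD15} forbids all such pairs of circuits, with or without a common cut vertex. It implies R4$'$, so Theorem~\ref{circuits} contains the sufficiency of R1--R4 and the necessity of R1--R3. The remaining assertion of the original statement, that R4 is necessary, is false without this exception (Example~\ref{cone}).

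The proofs in \cite{BBD15} rest on three classifications: of primitive walks \cite[Thm.~3.2]{RTT12}, of minimal and indispensable binomials \cite[Thms.~4.13 and 4.14]{RTT12}, and of $\U_G$ \cite[Thm.~3.4]{TT11}. To these they add an induction on pure blocks for the first theorem, and a long case analysis for the second. The simplest treatment we know is that of Tatakis \cite{Tat16}, written for generalized robust ideals. It avoids the induction, but it uses the same three classifications and refers to \cite{BBD15} for the case analysis.

We use none of these classifications. A parity count (Lemma~\ref{lift}) turns the monomials having the same multidegree as a suitable walk into pairings of the corners of a polygon. This one step shows both when the walk lies in $\U_G$ and when it is needed as a generator. The case analysis is replaced by the observation that a block carrying a chord has at most one cut vertex (Lemma~\ref{transfer}).

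Several of the other steps adapt earlier ideas. Lemma~\ref{cactus} is a form of one direction of \cite[Thm.~3.2]{RTT12}, and Lemma~\ref{third}, with the device of reversing an odd closed walk, follows \cite[\S4]{RTT12}. Lemma~\ref{isolated} is essentially known; see \cite[Lem.~3.1]{BBD15} and \cite[\S5]{Tat16}. The circuit in Lemma~\ref{sparse} comes from \cite[Prop.~4.7]{BBD15}, and Tatakis used it to compare $\Gr_G$ with $\U_G$ \cite[Thm.~3.4]{Tat16}. The ways of extending and gluing circuits in Section~4 also appear in \cite{BBD15}. The role of effective crossings goes back to Ohsugi and Hibi \cite{OH05}.

Section~2 describes the walks that we need. Theorem~\ref{graver} is proved in Section~3 and Theorem~\ref{circuits} in Section~4. Section~5 returns to general toric ideals.

\section{Toric Graph Ideals and Cactus Walks}
The only outside result on toric ideals that we use is that every reduced Gr\"obner basis consists of primitive binomials \cite[Cor.~4.4 and Lem.~4.6]{Stu96}. Thus $\U_G\subset\Gr_G$. Note that the terms of a primitive binomial are coprime, since a common factor could be cancelled.

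We view a monomial $m$ as a multiset of edges of $G$. Its \emph{fiber} is the set of monomials having the same degree as $m$ at every vertex, so $m-n\in I_G$ exactly when $n$ is in the fiber of $m$.

Let $w=(v_1,\ldots,v_{2d})$ be a closed walk of even length $2d\ge4$. We call the indices \emph{positions} and place them in order at the corners of a convex polygon. The sides of the polygon are the \emph{steps} of $w$, and step $i$ traverses the edge $v_iv_{i+1}$. An edge is \emph{single} if $w$ traverses it exactly once. Let $w^+$ and $w^-$ be the products of the edges on the odd and on the even steps. At each vertex, both have degree equal to the number of visits of $w$. Hence $B_w=w^+-w^-$ lies in $I_G$.

Suppose that an odd closed subwalk runs from position $i$ to position $j$. \emph{Reversing} it preserves the parity of its steps, and so preserves $B_w$. However, it moves the visit at position $\ell$, for $i\le\ell\le j$, to position $i+j-\ell$, which has the opposite parity.

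\begin{definition}
We call $w$ a \emph{cactus walk} if each vertex $s$ visited more than once is visited exactly twice, and splits $w$ into two odd closed walks having only $s$ in common. Such an $s$ is a \emph{cut vertex}, and the two walks are the \emph{halves} at $s$. A cactus walk is \emph{sparse} if no single edge joins two cut vertices.
\end{definition}

Sparseness corresponds to strong primitivity in \cite{RTT12}. If a cactus walk traverses an edge $st$ more than once, then $s$ and $t$ are both cut vertices, since otherwise there would be a half of length two. The traversals are then the first and last steps of the half at $s$ containing $t$. These steps have equal parity, so $w^+$ and $w^-$ are coprime.

A \emph{circuit} of $G$ is the walk around an even cycle, around two odd cycles with one common vertex, or around two disjoint odd cycles and back and forth along a path that meets them only at its ends. These walks give the circuits of $I_G$ \cite{Vil95}, though we need only the definition. Every circuit is a sparse cactus walk, and its single edges are those on its cycles.

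A \emph{chord} of a cactus walk $w$ is an edge of $G$ that joins two vertices of $w$ but is not traversed. It is a \emph{bridge} if it has one end in each half at some cut vertex. In particular, every chord ending at a cut vertex is a bridge. The ends of any other chord occupy unique positions, so we may draw it as a diagonal of the polygon. Such a chord is \emph{even} if these positions have opposite parity, and \emph{odd} otherwise. An \emph{effective crossing} is a pair of crossing odd chords, one joining even positions and the other joining odd positions. For circuits, these are the notions used in \cite{BBD15}.

\begin{lemma}\label{cactus}
Every primitive binomial is $B_w$ for some cactus walk $w$.
\end{lemma}
\begin{proof}
Let $m-n$ be primitive. At each vertex, match the edges of $m$ with those of $n$. Following the matched edges gives a closed walk $w$ with $w^+\mid m$ and $w^-\mid n$. Since $m$ and $n$ are coprime, $B_w\ne0$, and hence $B_w=m-n$.

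No walk with this binomial visits a vertex at two positions of equal parity, for the even closed walk between them would contradict primitivity. So $w$ visits no vertex three times, and a vertex visited twice splits $w$ into two odd closed walks. If these shared another vertex, reversing one of them would give its two visits equal parity.
\end{proof}

\section{Graver Bases of Robust Graph Ideals}
Call a binomial $m-n\in I_G$ \emph{isolated} if the fiber of $m$ is $\{m,n\}$. We start with two algebraic lemmas, the second of which is a standard elimination argument.

\begin{lemma}\label{isolated}
The ideal $I_G$ is robust if and only if every element of $\U_G$ is isolated.
\end{lemma}
\begin{proof}
Suppose that the fiber of $m-n\in\U_G$ contains a third monomial $q$. Write $m-q$ as a linear combination of monomial multiples of elements of $\U_G$. One of these multiples, other than $\pm(m-n)$, must involve $m$ or $n$. So another element $m'-n'\in\U_G$ has a term $m'$ dividing $m$ or $n$. In a lexicographic order with a variable of $m'$ first, $m'$ is the leading term. The reduced Gr\"obner basis for this order cannot contain both binomials, so a proper subset of $\U_G$ generates $I_G$.

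Conversely, suppose that $m-n\in\U_G$ is generated by the other elements. Then one of them, $m'-n'$, has a term $m'$ dividing $m$. If $m-n$ were isolated, we would have $(m/m')n'=n$, and coprimality would force $m'=m$ and $n'=n$.
\end{proof}

\begin{lemma}\label{elim}
Let $m-n\in I_G$ be nonzero with coprime terms. If no third monomial of its fiber uses only variables of $mn$, then $m-n\in\U_G$.
\end{lemma}
\begin{proof}
Take a lexicographic order with all the other variables first. The two smallest monomials of the fiber are $n$ and $m$, say with $n<m$. Some $m'-n'$ in the reduced Gr\"obner basis has leading term $m'$ dividing $m$. Then $(m/m')n'$ is in the fiber and is smaller than $m$, so it equals $n$. Coprimality gives $m'-n'=m-n$.
\end{proof}

We now describe fibers in terms of the polygon. A \emph{pairing} of $w$ is a partition of its positions into pairs $\{i,j\}$, each of which is a step or has $v_iv_j$ a chord. The \emph{monomial} of the pairing is the product of the edges $v_iv_j$, and it lies in the fiber of $w^+$. Exactly two pairings use no chord, and their monomials are $w^+$ and $w^-$.

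\begin{lemma}\label{third}
If a cactus walk $w$ has an even chord, a bridge or an effective crossing, then $B_w$ is not isolated.
\end{lemma}
\begin{proof}
Remove the two positions of an even chord, or the four positions of an effective crossing. Each remaining arc of the polygon has an even number of positions, which we pair by steps. This gives a pairing that uses a chord, and so a third monomial in the fiber. A bridge joins positions of opposite parity once we reverse a half if necessary, and the same construction applies.
\end{proof}

\begin{lemma}\label{lift}
Let $w$ be a sparse cactus walk. Every monomial $m$ in the fiber of $w^+$ that contains no bridge is the monomial of a pairing. In particular, $B_w\in\U_G$.
\end{lemma}
\begin{proof}
The degree of $m$ is $2$ at cut vertices, $1$ at the other vertices of $w$, and $0$ elsewhere. Let $h$ be a half at a cut vertex $s$, and let $X$ be its set of vertices other than $s$. The degrees on $X$ add up to the length of $h$ minus one, which is even. So an even number of edges of $m$ leave $X$, counted with multiplicity. None of them is a bridge, so each is the first or last edge of $h$.

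It follows that both edges of $m$ at $s$ enter the same half, say $h$. If the first and last edges of $h$ coincide, then $m$ contains that edge twice. Otherwise they are single, their other ends have degree $1$ by sparseness, and $m$ contains each of them once. In either case the edges of $m$ at $s$ are those of the first and last steps of $h$, and these steps cover each position of $s$ once.

At any other vertex of $w$, the monomial $m$ has just one edge, which is single or a chord. Therefore the steps traversing edges of $m$, together with the chords in $m$, form a pairing with monomial $m$.

If $m$ uses only edges of $w$, this pairing has no chord, so $m=w^\pm$. Lemma~\ref{elim} now gives $B_w\in\U_G$.
\end{proof}

\begin{lemma}\label{sparse}
If $G$ satisfies {\rm R2}, then every cactus walk is sparse.
\end{lemma}
\begin{proof}
Suppose that a single edge $e$ of $w$ joins cut vertices $s$ and $t$. Then $w=(h,e,h',p)$, where $h$ is a half at $s$, $h'$ is a half at $t$, and $p$ is a walk from $t$ to $s$. The odd closed walks $h$ and $h'$ are disjoint, and each contains an odd cycle. Take a shortest path between these two cycles using only edges of the walk $(h',p,h)$. It avoids $e$ and passes through $s$ and $t$. With the two cycles, it forms a circuit that has $e$ as a bridge.
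\end{proof}

\begin{proof}[Proof of Theorem \ref{graver}]
If $\Gr_G$ generates minimally, then it equals its generating subset $\U_G$, and $I_G$ is robust.

Conversely, let $I_G$ be robust. The binomials of circuits lie in $\U_G$ by Lemma~\ref{lift}, so they are isolated by Lemma~\ref{isolated}. Thus R1, R2 and R3 hold by Lemma~\ref{third}. By Lemma~\ref{sparse} every cactus walk is sparse, so Lemmas~\ref{cactus} and \ref{lift} give $\Gr_G\subset\U_G$. Hence $\Gr_G=\U_G$ is a minimal generating set.
\end{proof}

\section{Characterization by Circuits}
Fix a step of a cactus walk $w$, and consider the halves that do not contain it. Any two are nested or vertex-disjoint, because both visits to one cut vertex lie in the same half at any other. Deleting the maximal ones leaves a closed walk $D$ with no repeated vertex, which is a cycle or an edge traversed twice. We call $D$ the \emph{block} of the step. Thus $w$ consists of $D$ and pairwise disjoint halves $h_s$, one for each cut vertex $s$ on $D$, where $h_s$ meets $D$ only in $s$.

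A \emph{lollipop at $s$} is an odd cycle together with a path from $s$, possibly of length zero, that meets the cycle exactly in its last vertex.

\begin{lemma}\label{lollipop}
If $h$ is a half at $s$ and $y$ is a vertex of $h$, then $h$ contains a lollipop at $s$ through $y$.
\end{lemma}
\begin{proof}
We induct on the length of $h$. Let $D$ be the block of its first step, so that $h$ consists of $D$ and the halves $h_t$ with $t\ne s$. If there are no such halves, then $h$ is an odd cycle. Otherwise choose $t\neq s$ with $y\in D\cup h_t$. Follow a path in $D$ from $s$ to $t$, through $y$ if $y\in D$, and then a lollipop at $t$ in $h_t$, through $y$ if $y\in h_t$.
\end{proof}

\begin{lemma}\label{transfer}
If $G$ satisfies {\rm R1, R2, R3} and {\rm R4$'$}, then no cactus walk $w$ has a bridge, an even chord or an effective crossing.
\end{lemma}
\begin{proof}
Suppose that a chord $yz$ has one end in each half at $s$. In these halves take lollipops at $s$ through $y$ and through $z$. They form a circuit with $yz$ as a bridge, contrary to R2. So $w$ has no bridge.

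Now let $f=yz$ be a chord, and let $D$ be the block of a step at $y$. As $f$ is not a bridge, neither end lies in any $h_s$. Hence $D$ is a cycle, which $y$ and $z$ divide into two paths $P$ and $Q$. For each cut vertex $s$ on $D$, choose a lollipop $L_s$ at $s$ in $h_s$.

We claim that $D$ does not contain two cut vertices $s$ and $t$. If both lie on one path, say $Q$, join $L_s$ to $L_t$ by the arc of $D$ containing $P$. This circuit has $f$ as a bridge, contrary to R2. Suppose instead that $s\in P$ and $t\in Q$. The cycle $P\cup f$ is a circuit if it is even, and it forms a circuit with $L_s$ if it is odd. In the same way $Q\cup f$, with $L_t$ if needed, gives a second circuit. The two circuits meet only in $f$ and its ends, which are cut vertices of neither. This contradicts R4$'$ and proves the claim.

If $D$ contains no cut vertex, then $w=D$ is a circuit, and R1 and R3 apply. Otherwise $w=(D,h_s)$. Replacing $h_s$ by $L_s$ gives a circuit in which the vertices of $D-s$ keep their positions. So $f$ is odd by R1. A chord crossing $f$ has one end in $D-s$, and hence both, since it is not a bridge. By R3 the crossing is not effective.
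\end{proof}

\begin{lemma}\label{polygon}
If a cactus walk has no bridge, even chord or effective crossing, then none of its pairings uses a chord.
\end{lemma}
\begin{proof}
Suppose that one does. Discard the positions paired by steps. The remaining positions still alternate in parity around the polygon. Draw their pairs as diagonals. Each diagonal joins positions of one parity, and diagonals of different parities do not cross. So all positions in a connected component of the drawing have the same parity.

Among all positions $i<j$ lying in a common component, choose two with $j-i$ minimal. Some remaining position between them has the opposite parity, and so lies in another component. Its diagonal does not meet the component joining $i$ to $j$, so both of its ends lie strictly between $i$ and $j$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuits}]
Assume the four conditions. By Lemmas~\ref{cactus} and \ref{sparse}, each element of $\U_G$ is $B_w$ for a sparse cactus walk $w$. By Lemma~\ref{transfer}, $w$ has no bridge, even chord or effective crossing. Lemmas~\ref{lift} and \ref{polygon} then show that $B_w$ is isolated, so $I_G$ is robust by Lemma~\ref{isolated}.

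Conversely, let $I_G$ be robust. We obtained R1, R2 and R3 in the proof of Theorem~\ref{graver}. Suppose that circuits $c$ and $c'$, with common edge $e$, violate R4$'$. Glue the odd walks $c-e$ and $c'-e$ at their ends to form an even closed walk $w$. A vertex $s$ repeated in $w$ is a cut vertex of exactly one of the circuits, say $c$. It is visited twice, and it splits $w$ into the halves of $c$ at $s$, with $e$ replaced by $c'-e$. These are still odd and still meet only in $s$. So $w$ is a cactus walk, and $B_w$ is isolated by Lemmas~\ref{sparse}, \ref{lift} and \ref{isolated}. But $e$ is a chord of $w$ joining positions of opposite parity, so it is an even chord or a bridge. This contradicts Lemma~\ref{third}.
\end{proof}

\begin{example}\label{cone}
Let $G$ be obtained by joining a vertex $x$ to all vertices of a path $p,y,q$ and of two further disjoint edges.
\begin{center}
\begin{tikzpicture}[x=1.2cm,y=1.2cm]
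\coordinate (x) at (0,0);
\coordinate (y) at (2,0);
\coordinate (p) at (1.2,1.1);
\coordinate (q) at (1.2,-1.1);
\coordinate (a) at (-0.8,1.2);
\coordinate (b) at (-1.8,0.3);
\coordinate (c) at (-1.8,-0.3);
\coordinate (d) at (-0.8,-1.2);
\draw (x)--(p)--(y)--(q)--(x)--(y);
\draw (x)--(a)--(b)--(x)--(c)--(d)--(x);
\foreach \v in {x,y,p,q,a,b,c,d} \fill (\v) circle (0.05);
\node[above] at (0.05,0.1) {$x$};
\node[right] at (y) {$y$};
\node[above] at (p) {$p$};
\node[below] at (q) {$q$};
\node at (-0.87,0.52) {$T_1$};
\node at (-0.87,-0.52) {$T_2$};
\node at (1.1,0.4) {$T_3$};
\node at (1.1,-0.4) {$T_4$};
\end{tikzpicture}
\end{center}
The cycles of $G$ are the four triangles and the square $xpyq$. Its circuits are therefore the square and the five walks $(T_i,T_j)$ with $i<j$ and $(i,j)\ne(3,4)$. The square has a single chord, which is odd. The other five circuits have no chords, all have $x$ as a cut vertex, and each shares zero or two edges with the square. So $I_G$ is robust by Theorem~\ref{circuits}.

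However, $(T_1,T_3)$ and $(T_2,T_4)$ meet exactly in the edge $xy$ and its ends, and $xy$ lies on a cycle of each. Thus $G$ violates condition R4 of \cite{BBD15}. The proof given there takes the glued walk to be primitive, but here it visits $x$ three times.
\end{example}

\section{Concluding Remarks}
Lemmas~\ref{isolated} and \ref{elim} make no use of the graph. The rest of the argument depends on the fact that an edge has two ends, which produces both the walks and the parity count. It therefore does not settle the following question from \cite{BBD15}.

\begin{question}
Does $\U_A=\Gr_A$ hold for every robust toric ideal $I_A$?
\end{question}

\begin{thebibliography}{BBD$^+$15}
\bibitem[BBD$^+$15]{BBD15} A.~Boocher, B.~C.~Brown, T.~Duff, L.~Lyman, T.~Murayama, A.~Nesky and K.~Schaefer, \emph{Robust graph ideals}, Ann. Comb. \textbf{19} (2015), 641--660. Statements and numbering are cited from arXiv:1309.7630.

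\bibitem[BR15]{BR15} A.~Boocher and E.~Robeva, \emph{Robust toric ideals}, J. Symbolic Comput. \textbf{68} (2015), 254--264.

\bibitem[OH05]{OH05} H.~Ohsugi and T.~Hibi, \emph{Indispensable binomials of finite graphs}, J. Algebra Appl. \textbf{4} (2005), 421--434.

\bibitem[RTT12]{RTT12} E.~Reyes, C.~Tatakis and A.~Thoma, \emph{Minimal generators of toric ideals of graphs}, Adv. in Appl. Math. \textbf{48} (2012), 64--78.

\bibitem[Stu96]{Stu96} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[Tat16]{Tat16} C.~Tatakis, \emph{Generalized robust toric ideals}, J. Pure Appl. Algebra \textbf{220} (2016), 263--277; arXiv:1503.00367.

\bibitem[TT11]{TT11} C.~Tatakis and A.~Thoma, \emph{On the universal Gr\"obner bases of toric ideals of graphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1540--1548.

\bibitem[Vil95]{Vil95} R.~H.~Villarreal, \emph{Rees algebras of edge ideals}, Comm. Algebra \textbf{23} (1995), 3513--3524.
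\end{thebibliography}
\end{document}
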